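\documentclass[a4paper,10pt]{article}
\title{Iterated forcing and Cohen $\kappa$-reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}_\kappa}
\newcommand{\bb}{\mathfrak{b}_\kappa}
\newcommand{\dd}{\mathfrak{d}_\kappa}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\res}{{\upharpoonright}}
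\newcommand{\conc}{{}^\smallfrown}
\newcommand{\force}{\Vdash}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. We prove in ZFC that an iteration of $\kappa$-strategically closed forcings which adds infinitely many successive dominating $\kappa$-reals also adds a Cohen $\kappa$-real. The iterands are otherwise arbitrary. For such iterations this gives a negative answer to a problem of Khomskii, Koelbing, Laguzzi and Wohofsky \cite{KKLW23}: there is no analogue of the Laver or the Mathias model at $\kappa$. For $\kappa$ inaccessible, one unbounded $\kappa$-real followed by infinitely many eventually different ones already suffices. Hence the usual iterations of length $\kappa^{++}$ all force $\min\{\non(\M),\dd\}\leq\cov(\M)$ and the failure of the Borel conjecture. We also show that the $\omega$-iteration of Shelah's $\kappa$-random forcing adds a Cohen $\kappa$-real.
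\end{abstract}

\section{Introduction}

The subject of this paper is the appearance of Cohen $\kappa$-reals at limit stages of iterations. In the standard case, the basic way to make $\cov(\mathcal M)$ smaller than another cardinal invariant is to start from CH and iterate, with countable support, a proper forcing that has the Laver property or is $\omega^\omega$-bounding. Both properties survive the limit stages, so no Cohen reals appear. This is how one obtains Laver's model of the Borel conjecture and of $\cov(\mathcal M)<\mathfrak b$; see \cite{La76} and \cite{BJ95}. Lifting such constructions to an uncountable $\kappa$ is an aim behind several questions in \cite{KLLS16} and \cite{BBFM18}, and the difficulties are surveyed in \cite{vdV25}.

The obstructions found so far concern particular kinds of iterands. Laguzzi \cite{Lag19} showed that the $<\kappa$-closed versions of $\kappa$-Mathias forcing, of $\omega_1$-Laver forcing and of various amoebas add Cohen $\kappa$-reals. Khomskii, Koelbing, Laguzzi and Wohofsky \cite{KKLW23} proved the same for Laver forcing at every $\kappa$, and for $<\kappa$-distributive forcings with limit-closed trees whose generic has a dominating continuous image. Mildenberger and Shelah \cite{MS21} showed that the iteration of ultrafilter $\kappa$-Miller forcing loses the Laver property. One could still hope for a better iterand, perhaps not definable and not made of trees. Indeed, the introduction of \cite{KKLW23} leaves open whether $\cov(\M)<\bb$ can be obtained by an iteration over a model of GCH which adds dominating $\kappa$-reals and no Cohen $\kappa$-reals.

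We show that no choice of strategically closed iterands works, whatever large cardinal properties $\kappa$ has and however the ground model is prepared. Any $\omega$ successive dominating $\kappa$-reals yield a Cohen $\kappa$-real at the limit (Theorem \ref{thm:dom}). For inaccessible $\kappa$ the same happens with eventually different $\kappa$-reals, once a single unbounded $\kappa$-real has been added (Theorem \ref{thm:ed}). Thus an iteration of length $\kappa^{++}$ of the usual kind (Definition \ref{def:model}) can force neither $\cov(\M)<\bb$ nor, for $\kappa$ inaccessible, $\cov(\M)<\min\{\non(\M),\dd\}$ or the Borel conjecture. The only way left for it to force $\cov(\M)<\non(\M)$ at an inaccessible is to keep $\dd$ small. The natural iterand for that purpose is Shelah's $\kappa$-random forcing \cite{Sh17}, and we prove that it fails as well (Theorem \ref{thm:random}).

The main tool is a dichotomy for inverse limits (Lemma \ref{dichotomy}). It is modelled on the game of \cite{GRSS95}, as used in \cite{KKLW23} for closed subsets of $\kappa^\omega$. The new point is that the positions are conditions of the iteration, so that the opponent's $n$th move can be computed in the $n$th intermediate model. Coding by stationary sets and by colorings of $\omega$-sequences comes from \cite{Lag19}, and coding by suprema comes from \cite{KKLW23}. For eventually different $\kappa$-reals suprema are not enough, and we prove a partition lemma to replace them (Lemma \ref{partition}).

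\section{Definitions and notation}

We always assume that $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. Inaccessible means strongly inaccessible, and $q\leq p$ means that $q$ is stronger than $p$. In the following list $M$ is an inner model with the same sequences of length $<\kappa$ as the universe.
\begin{itemize}
\item $|t|$ is the length of the sequence $t$. For a tree $T$, we write $[T]$ for its set of cofinal branches and $T_t$ for the set of nodes comparable with $t$.
\item $c\in2^\kappa$ is \emph{Cohen} over $M$ iff every open dense $D\subseteq 2^{<\kappa}$ in $M$ contains an initial segment of $c$.
\item $d\in\kappa^\kappa$ is \emph{dominating} over $M$ iff for all $f\in\kappa^\kappa\cap M$ the set $\{\xi:f(\xi)<d(\xi)\}$ is cobounded. It is \emph{club-dominating} iff these sets all contain clubs, and \emph{unbounded} iff they are all unbounded.
\item $e\in\kappa^\kappa$ is \emph{eventually different} over $M$ iff $\{\xi:f(\xi)=e(\xi)\}$ is bounded for all $f\in\kappa^\kappa\cap M$.
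\item $\M$ is the ideal of unions of $\kappa$ nowhere dense subsets of $2^\kappa$, in the topology generated by the sets $[s]:=\{x:s\subseteq x\}$ for $s\in2^{<\kappa}$. The bounding and dominating numbers of $\kappa^\kappa$ modulo bounded sets are $\bb$ and $\dd$.
\item $X\subseteq2^\kappa$ has \emph{strong measure zero} iff for every $\ell\in\kappa^\kappa$ there are $s_\xi\in2^{\ell(\xi)}$ with $X\subseteq\bigcup_{\xi<\kappa}[s_\xi]$. The \emph{Borel conjecture} says that all such sets have size $\leq\kappa$.
\end{itemize}

The next fact is needed only for the corollaries. The last part is due to Blass, Hyttinen and Zhang; see \cite{BBFM18} and \cite[Section 2]{vdV25}.

\begin{fact}\label{invariants}
The cardinals $\bb$, $\dd$, $\cov(\M)$ and $\non(\M)$ lie between $\kappa^+$ and $2^\kappa$. Moreover $\bb\leq\non(\M)$ and $\add(\M)=\min\{\bb,\cov(\M)\}$. If $\kappa$ is inaccessible and $\mathcal F\subseteq\kappa^\kappa$ has size $<\non(\M)$, then some $e\in\kappa^\kappa$ is eventually different from all members of $\mathcal F$.
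\end{fact}

\begin{definition}
Given a forcing $\QQ$, two players build a decreasing sequence $\langle p_\xi:\xi<\kappa\rangle$ in $\QQ$, with $p_0$ trivial. Odd moves at the odd stages, and Even at the even ones, including limits. $\QQ$ is \emph{$\kappa$-strategically closed} iff Even has a strategy which allows her to move at all her turns. Every $<\kappa$-closed forcing has this property.
\end{definition}

\begin{definition}
An iteration $\langle\PP_\alpha,\dot\QQ_\beta:\alpha\leq\lambda,\beta<\lambda\rangle$ is a \emph{closed iteration} iff each $\dot\QQ_\beta$ is forced to be $\kappa$-strategically closed, and the permitted supports form a possibly improper ideal on $\lambda$ which contains the singletons and is closed under unions of fewer than $\kappa$ sets.
\end{definition}

This includes $<\kappa$-support, $\leq\kappa$-support and full support. We identify $\PP_\alpha$ with the set of conditions whose support is contained in $\alpha$, and for a generic $G$ we put $G_\alpha:=G\cap\PP_\alpha$. We use two standard facts about closed iterations.
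\begin{itemize}
\item $\PP_\lambda$ is $\kappa$-strategically closed. Even plays coordinatewise, starting the game at a coordinate when it first enters a support. With this strategy, which we fix from now on, she plays in $\PP_\alpha$ as long as all earlier moves are in $\PP_\alpha$. In particular no sequences of ground model objects of length $<\kappa$ are added.
\item In $V[G_\alpha]$ the rest of the iteration is again a closed iteration, with the same intermediate models. Its supports are the subsets of the old supports (cf.\ \cite[Section 5]{Ba83}).
\end{itemize}

\begin{definition}\label{def:model}
Let $G$ be generic for a closed iteration of length $\lambda>\kappa$. We call $V[G]$ an \emph{iteration model of length $\lambda$} iff $\lambda$ is regular in $V[G]$, every $\kappa$-real of $V[G]$ lies in some $V[G_\alpha]$ with $\alpha<\lambda$, and each such $V[G_\alpha]$ has fewer than $\lambda$ many $\kappa$-reals.
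\end{definition}

In such a model $2^\kappa\leq\lambda$, and any fewer than $\lambda$ many $\kappa$-reals lie in a single $V[G_\alpha]$ with $\alpha<\lambda$. The typical example is given by a $\kappa^{++}$-c.c.\ iteration of length $\kappa^{++}$ with $\leq\kappa$-support, in which $\kappa^+$ and $2^\kappa=\kappa^+$ are preserved at all intermediate stages.

In Sections \ref{sec:dom} and \ref{sec:ed}, $G$ is generic for a closed iteration of length $\lambda$, and $\alpha_0<\alpha_1<\dots$ are ordinals with supremum $\alpha_\omega\leq\lambda$.

\section{Dominating $\kappa$-reals}\label{sec:dom}

Our goal in this section is the following result.

\begin{theorem}\label{thm:dom}
Suppose that for every $n<\omega$ the model $V[G_{\alpha_{n+1}}]$ contains a dominating, or just club-dominating, $\kappa$-real over $V[G_{\alpha_n}]$. Then $V[G_{\alpha_\omega}]$ contains a Cohen $\kappa$-real over $V[G_{\alpha_0}]$.
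\end{theorem}

In the $\omega$-case the corresponding statement is refuted by the countable support iteration of Laver forcing. Note that we assume no chain condition and no form of fusion, and that $\kappa^+$ may be collapsed. Note also that the dominating $\kappa$-reals need not be added by single iterands.

\subsection{A dichotomy for inverse limits}

Let $\mu$ assign to each $t\in\kappa^{<\omega}$ an infinite cardinal $\mu(t)\leq\kappa$. A nonempty tree $T\subseteq\kappa^{<\omega}$ is \emph{$\mu$-wide} iff each $t\in T$ has at least $\mu(t)$ immediate successors in $T$.

\begin{lemma}[Dichotomy Lemma]\label{dichotomy}
Let $p\in\PP_{\alpha_\omega}$, and for each $n$ let $\dot\nu_n$ be a $\PP_{\alpha_{n+1}}$-name for an ordinal below $\kappa$. Then one of the following holds in $V$.
\begin{enumerate}
\item[(a)] There is a $\mu$-wide tree $T$ such that for every $\eta\in[T]$ some $q\leq p$ forces $\langle\dot\nu_n:n<\omega\rangle=\eta$.
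\item[(b)] There are $\PP_{\alpha_n}$-names $\dot X_n$ for subsets of $\kappa$ of size $<\mu(\langle\dot\nu_k:k<n\rangle)$ such that $p\force\exists n\,(\dot\nu_n\in\dot X_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_n$ be the set of $r\in\PP_{\alpha_n}$ which extend $p\res\alpha_n$ and decide $\langle\dot\nu_k:k<n\rangle$, and let $t_n(r)$ be the value decided. By recursion on the ordinal $\rho$, for all $n$ at once, define $B_n^\rho\subseteq R_n$ as follows. Put $r\in B_n^\rho$ iff there is $X\subseteq\kappa$ with $|X|<\mu(t_n(r))$ such that
\begin{center}
every $r'\in R_{n+1}$ with $r'\leq r$ and $t_{n+1}(r')(n)\notin X$\\
has an extension in $\bigcup_{\rho'<\rho}B_{n+1}^{\rho'}$.
\end{center}
We call such an $X$ a \emph{witness} for $r\in B^\rho_n$. Let $B_n:=\bigcup_\rho B_n^\rho$, and call $r\in R_n$ \emph{good} iff it has no extension in $B_n$. Extensions in $\PP_{\alpha_n}$ of a good $r\in R_n$ are good.

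If $r\in R_n$ is good, then the set
\[
X:=\{t_{n+1}(r')(n): r'\in R_{n+1}\text{ is good and }r'\leq r\}
\]
has size at least $\mu(t_n(r))$. Otherwise it would be a witness for $r\in B_n^\rho$, where $\rho$ is so large that $B_{n+1}=\bigcup_{\rho'<\rho}B^{\rho'}_{n+1}$.

\underline{Case 1}: some $r_\emptyset\in R_0$ is good. We build $T$ level by level, together with good conditions $r_t\in R_{|t|}$ such that $t_{|t|}(r_t)=t$. Along each branch the $r_t$ will be Odd's moves in a run against Even's strategy. Given $t\in T$ of length $n$, let $r_t^*$ be Even's reply to the moves $r_{t\res0},\dots,r_t$. It lies in $\PP_{\alpha_n}$, so it is a good member of $R_n$. Put $t\conc\nu\in T$ iff some good $r'\in R_{n+1}$ below $r_t^*$ has $t_{n+1}(r')=t\conc\nu$, and let $r_{t\conc\nu}$ be such an $r'$. By the previous paragraph $T$ is $\mu$-wide.

For $\eta\in[T]$, let $q\in\PP_{\alpha_\omega}$ be Even's move at stage $\omega$ of the run along $\eta$. Then $q\leq r_{\eta\res n}\leq p\res\alpha_n$ for all $n$. So $q\leq p$, and $q$ is as required in (a).

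\underline{Case 2}: no member of $R_0$ is good, that is, $B_0$ is dense below $p\res\alpha_0$. Define $X_n$ in $V[G_{\alpha_n}]$ as follows. If $G_{\alpha_n}$ meets $B_n$, let $\rho_n$ be least such that it meets $B_n^{\rho_n}$. Using a well-ordering from $V$, choose $r_n\in G_{\alpha_n}\cap B_n^{\rho_n}$ and a witness $X_n$ for this. If $G_{\alpha_n}$ does not meet $B_n$, put $X_n:=\emptyset$. In both cases $X_n$ has the required size.

Suppose that $p\in G$ and $\nu_n\notin X_n$ for all $n$. Then $\rho_0$ is defined. If $\rho_n$ is defined, pick $r'\in G\cap R_{n+1}$ below $r_n$. Since $t_{n+1}(r')(n)=\nu_n\notin X_n$, the set $\bigcup_{\rho'<\rho_n}B_{n+1}^{\rho'}$ is dense below $r'$ in $\PP_{\alpha_{n+1}}$. Hence $\rho_{n+1}$ is defined and $\rho_{n+1}<\rho_n$. This yields an infinite descending sequence of ordinals, so (b) holds.
\end{proof}

\subsection{Coding by suprema}

When $\mu$ is constantly $\kappa$ we speak of $\kappa$-wide trees. The following observation is from \cite[Section 3]{KKLW23}.

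\begin{fact}\label{sup}
Let $T\subseteq\kappa^{<\omega}$ be $\kappa$-wide and let $Z\subseteq\kappa$ be a stationary set of ordinals of cofinality $\omega$. Then some $\eta\in[T]$ has only nonzero entries and satisfies $\sup_n\eta(n)\in Z$.
\end{fact}

\begin{proof}
For club many $\gamma<\kappa$, every $t\in T\cap\gamma^{<\omega}$ has successors $t\conc\nu\in T$ for cofinally many $\nu<\gamma$. Take such a $\gamma$ in $Z$, and choose a branch of nonzero ordinals cofinal in $\gamma$.
\end{proof}

We will read one piece of the Cohen $\kappa$-real from $\sup_n d_n(\delta)$, for each $\delta<\kappa$, where the $d_n$ are the given club-dominating $\kappa$-reals. To know which piece is needed we must predict the earlier ones. When $\kappa$ is not inaccessible this takes a diamond sequence. We obtain it by a Bernstein-type argument; for closely related results on forcing diamond see \cite{MS25}.

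\begin{lemma}\label{guess}
Suppose that $\kappa$ is not inaccessible. There is a function $H:\kappa^{<\kappa}\to(\kappa^\omega)^{<\kappa}$ in $V$ such that the following holds in every extension of $V$ by a $\kappa$-strategically closed forcing. For all $x\in\kappa^\kappa\setminus V$ and all $y:\kappa\to\kappa^\omega$, the set $\{\delta<\kappa:H(x\res\delta)=y\res\delta\}$ is stationary.
\end{lemma}

\begin{proof}
Let $\theta<\kappa$ be the least cardinal with $2^\theta=\kappa$. As $\kappa$ is regular, $|2^{<\theta}|<\kappa$. A \emph{pattern} is a family $\langle s_u,t_u:u\in2^{<\theta}\rangle$ with $s_u\in\kappa^{<\kappa}$ and $t_u\in(\kappa^\omega)^{<\kappa}$, both $\subseteq$-increasing in $u$, such that $s_{u\conc0}$ and $s_{u\conc1}$ are always incomparable. For $v\in2^\theta$ let $s_v$ and $t_v$ be the unions along $v$. There are $\kappa$ patterns, and each has $\kappa$ distinct sequences $s_v$. So by a recursion of length $\kappa$ we can define $H$ so that every pattern has some $v\in2^\theta$ with $H(s_v)=t_v$.

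Let $p$ force that $\dot x,\dot y$ are as in the statement and that $\dot C$ is a club. We build a pattern with $|s_u|=|t_u|$, and conditions $p_u$ forcing $s_u\subseteq\dot x$ and $t_u\subseteq\dot y$. Along every branch the $p_u$ will be Even's moves in a run following her strategy. Let $p_\emptyset$ be her reply to $p$, and $s_\emptyset=t_\emptyset=\emptyset$.

Since $\dot x$ is new, $p_u$ has two extensions forcing incomparable initial segments of $\dot x$. Extend each of them so as to decide some $\beta\in\dot C$ above the length of that segment, as well as $\dot x\res\beta$ and $\dot y\res\beta$. These values are $s_{u\conc i}$ and $t_{u\conc i}$, and $p_{u\conc i}$ is Even's reply. At limit levels take unions and Even's move.

Finally choose $v$ with $H(s_v)=t_v$. Even's move at the end of the run along $v$ forces that $\delta:=|s_v|$ is in $\dot C$ and that $H(\dot x\res\delta)=\dot y\res\delta$.
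\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Taking $V[G_{\alpha_0}]$ as ground model, we may assume $\alpha_0=0$ and $\alpha_\omega=\lambda$. Let $d_n\in V[G_{\alpha_{n+1}}]$ be club-dominating over $V[G_{\alpha_n}]$, and put $y(\delta):=\langle d_n(\delta):n<\omega\rangle$. We may also assume:
\begin{itemize}
\item[$(*)$] there is a sequence $\langle A_\delta:\delta<\kappa\rangle\in V$ with $A_\delta\subseteq(\kappa^\omega)^\delta$ and $|A_\delta|<\kappa$, such that $\{\delta:y\res\delta\in A_\delta\}$ is stationary in $V[G]$.
\end{itemize}
Indeed, for $\kappa$ inaccessible take $A_\delta:=(\delta^\omega)^\delta$. Otherwise take $H$ from Lemma \ref{guess} and put $A_\delta:=\{H(d_0\res\delta)\}\cap(\kappa^\omega)^\delta$. This sequence lies in $V[G_{\alpha_1}]$. As $d_0\notin V$, it guesses stationarily often every function $\kappa\to\kappa^\omega$ of $V[G]$. So we may discard $d_0$ and take $V[G_{\alpha_1}]$ as ground model, which only strengthens the conclusion.

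In $V$, partition $\kappa$ into sets $Z_w$, indexed by the nonempty $w\in2^{<\kappa}$, each containing stationarily many ordinals of cofinality $\omega$. For $\eta\in\kappa^\omega$ let $w(\eta)$ be the $w$ with $\sup_n\eta(n)\in Z_w$. For $\delta\leq\kappa$ and $s\in(\kappa^\omega)^\delta$, let $c(s)$ be the concatenation of $\langle w(s(\beta)):\beta<\delta\rangle$. We claim that $c(y)\in2^\kappa$ is Cohen over $V$.

Choose $\PP_{\alpha_{n+1}}$-names $\dot d_n$ for members of $\kappa^\kappa$ which $G$ evaluates to $d_n$. The sequence of these names is in $V$, and some condition in $G$ forces the properties listed so far. Let $p$ be any extension of this condition, and let $D\subseteq2^{<\kappa}$ be open dense. It suffices to find $q\leq p$ forcing that $c(\dot y)$ has an initial segment in $D$.

For $\delta<\kappa$ and $s\in A_\delta$, let $\dot\nu_n^{\delta,s}$ be a $\PP_{\alpha_{n+1}}$-name for
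\[
\nu_n^{\delta,s}:=
\begin{cases}
d_n(\delta) & \text{if } d_n(\beta)=s(\beta)(n)\text{ for all }\beta<\delta,\\
0 & \text{otherwise.}
\end{cases}
\]
Apply the Dichotomy Lemma to $p$ and $\langle\dot\nu^{\delta,s}_n:n<\omega\rangle$, with $\mu$ constantly $\kappa$.

Suppose that (b) holds for every pair $(\delta,s)$, with names $\dot X_n^{\delta,s}$, and consider a generic extension in which the filter contains $p$. The function
\[
f_n(\delta):=\sup\bigcup_{s\in A_\delta}X_n^{\delta,s}
\]
belongs to $\kappa^\kappa\cap V[G_{\alpha_n}]$. Hence there is a club of $\delta$ such that $f_n(\delta)<d_n(\delta)$ for all $n$. By $(*)$ we find such a $\delta$ with $s:=y\res\delta\in A_\delta$. Then $\nu_n^{\delta,s}=d_n(\delta)\notin X_n^{\delta,s}$ for all $n$, contradicting (b).

So (a) holds for some pair $(\delta,s)$, with a tree $T$. Choose a nonempty $w$ with $c(s)\conc w\in D$. Take $\eta\in[T]$ as in Fact \ref{sup} with $\sup_n\eta(n)\in Z_w$, and let $q\leq p$ force $\dot\nu_n^{\delta,s}=\eta(n)$ for all $n$. Since no $\eta(n)$ is $0$, the condition $q$ forces $\dot y\res\delta=s$ and $\dot y(\delta)=\eta$. Therefore it forces $c(s)\conc w\subseteq c(\dot y)$.
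\end{proof}

\begin{corollary}\label{cor:dom}
In an iteration model of length $\lambda$, if $\bb=\lambda$ then $\cov(\M)=\lambda$. In particular, every iteration model of length $\kappa^{++}$ satisfies
\[
\add(\M)=\bb\leq\cov(\M).
\]
\end{corollary}

\begin{proof}
Given fewer than $\lambda$ meager sets, cover each by $\kappa$ closed nowhere dense sets, and choose $\alpha_0<\lambda$ such that all of these are coded in $V[G_{\alpha_0}]$. Since $\bb=\lambda$, we can recursively choose $\alpha_{n+1}\in(\alpha_n,\lambda)$ such that $V[G_{\alpha_{n+1}}]$ contains a dominating $\kappa$-real over $V[G_{\alpha_n}]$. The Cohen $\kappa$-real given by Theorem \ref{thm:dom} lies in none of the meager sets. The second statement follows by Fact \ref{invariants}.
\end{proof}

\begin{remark}
Consider the $\kappa$-Miller forcings of \cite{BBFM18}, in which limits of splitnodes are splitnodes. They add club-dominating $\kappa$-reals: given $f$, remove at each splitnode $t$ the successors $t\conc\nu$ with $\nu\leq f(|t|)$. So Theorem \ref{thm:dom} also accounts for the failure of the Laver property found in \cite{MS21}.
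\end{remark}

The theorem applies to the amoebas of \cite{Lag19} too, with or without club splitting. Let $\mathbb T\in M$ be a forcing consisting of perfect $<\kappa$-closed subtrees of $\kappa^{<\kappa}$, ordered by inclusion. A perfect $<\kappa$-closed tree $T^*$ is an \emph{absolute generic tree} for $\mathbb T$ over $M$ iff, in all $<\kappa$-closed extensions, $[T^*]\subseteq\bigcup_{T\in D}[T]$ for each dense $D\subseteq\mathbb T$ in $M$. The \emph{order} of a splitnode is the order type of the splitnodes strictly below it.

Call $\mathbb T$ \emph{sparse} iff for every $f\in\kappa^\kappa\cap M$ there are densely many $T$ in which, for all $\xi$, the splitnodes of order $\xi+1$ have length $>f(\xi)$. For instance, the $\kappa$-Sacks forcings with club or measure one splitting are sparse, as one sees by keeping the splitting only at closure points of $f$.

\begin{corollary}
Suppose that for every $n$ the model $V[G_{\alpha_{n+1}}]$ contains an absolute generic tree over $V[G_{\alpha_n}]$ for some sparse forcing. Then $V[G_{\alpha_\omega}]$ contains a Cohen $\kappa$-real over $V[G_{\alpha_0}]$.
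\end{corollary}

\begin{proof}
It suffices to obtain a dominating $\kappa$-real from such a tree $T^*$. For $s\in T^*$, let $d_s(\xi)$ be the length of some splitnode of order $\xi+1$ in $T^*_s$. Let $f\in V[G_{\alpha_n}]$, and let $D$ be the dense set given by sparseness. Forcing with the nodes of $T^*$ is $<\kappa$-closed, so some node $s$ forces the generic branch into $[T]$ for some $T\in D$. Then $T_s^*\subseteq T$, and so $d_s(\xi)>f(\xi)$ for all $\xi$. Any function eventually above each of the $\kappa$ many $d_s$ is therefore dominating.
\end{proof}

\section{Eventually different $\kappa$-reals}\label{sec:ed}

In this section $\kappa$ is inaccessible. Then the hypothesis of domination can be weakened considerably.

\begin{theorem}\label{thm:ed}
Suppose that for every $n<\omega$ the model $V[G_{\alpha_{n+1}}]$ contains an eventually different $\kappa$-real over $V[G_{\alpha_n}]$.
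\begin{enumerate}
\item For every $b\in\kappa^\kappa\cap V[G_{\alpha_0}]$ there is $g\in\kappa^\kappa\cap V[G_{\alpha_\omega}]$ with the following property. Whenever $A\subseteq\kappa$ is unbounded and $f\in\prod_{\xi\in A}b(\xi)$ belongs to $V[G_{\alpha_0}]$, there is $\xi\in A$ with $g(\xi)=f(\xi)$.
\item If $\beta<\alpha_0$ and $V[G_{\alpha_0}]$ contains an unbounded $\kappa$-real over $V[G_\beta]$, then $V[G_{\alpha_\omega}]$ contains a Cohen $\kappa$-real over $V[G_\beta]$.
\end{enumerate}
\end{theorem}

The Dichotomy Lemma will now give only trees in which each node is guaranteed some number $<\kappa$ of successors, and these may be scattered anywhere below $\kappa$. So Fact \ref{sup} does not apply. We compensate by letting the number of successors of a node grow with the entries of that node. For $\delta<\kappa$ and $t\in\kappa^{<\omega}$ put
\[
\mu_\delta(t):=\big(2^{|\omega+\delta+\max t|}\big)^+,
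\]
where $\max t$ is the largest entry of $t$, and $\max\emptyset=0$.

\begin{lemma}[Partition Lemma]\label{partition}
There is $F:\kappa^\omega\to\kappa$ such that, for every $\delta<\kappa$ and every $\mu_\delta$-wide tree $T$, the function $F$ takes all values $<\delta$ on $[T]$.
\end{lemma}

\begin{proof}
For an uncountable strong limit cardinal $\gamma<\kappa$ of cofinality $\omega$, let $\Omega_\gamma$ be the set of $\eta\in\gamma^\omega$ which are cofinal in $\gamma$. Call a tree $S\subseteq\gamma^{<\omega}$ \emph{$\gamma$-rich} iff $|[S]\cap\Omega_\gamma|=2^\gamma$. There are at most $2^\gamma$ such trees. So a recursion of length $2^\gamma$ defines $F$ on $\Omega_\gamma$ in such a way that it takes all values $<\gamma$ on $[S]\cap\Omega_\gamma$, for each $\gamma$-rich $S$. The sets $\Omega_\gamma$ are pairwise disjoint, and we let $F$ be $0$ outside their union.

Fix $\delta$, put $\mu:=\mu_\delta$, and let $T$ be $\mu$-wide. It suffices to find a $\gamma$-rich subtree of $T$ for some $\gamma>\delta$.

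Let $\mathcal K$ be the family of subtrees $S\subseteq T$ which have a node $s$, the \emph{stem}, such that $S=S_s$ and each $t\in S$ extending $s$ has at least $\mu(t)$ immediate successors in $S$. Let $\gamma$ be the least ordinal such that some $S\in\mathcal K$ is contained in $\gamma^{<\omega}$. Fix such an $S$, with stem $s$. We have $\gamma<\kappa$, since keeping exactly $\mu(t)$ successors at each node of $T$ gives a tree of size $<\kappa$.

For $t\in S$ extending $s$ we have $S_t\in\mathcal K$. By the minimality of $\gamma$:
\begin{itemize}
\item[$(\dagger)$] for all such $t$ and all $\beta<\gamma$ there is $t'\supseteq t$ in $S$ with $\max t'\geq\beta$.
\end{itemize}
Moreover $\mu(t)\leq|\gamma|$ for all such $t$. Together with $(\dagger)$, this shows that $\gamma$ is an uncountable strong limit cardinal above $\delta$. Hence in fact $\mu(t)<\gamma$.

\begin{claim}
$\cf(\gamma)=\omega$.
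\end{claim}

\begin{proof}[Proof of Claim]
If $\gamma$ were regular, keeping exactly $\mu(t)$ successors at each node of $S$ from the stem on would give a member of $\mathcal K$ of size $<\gamma$. Its entries would be bounded below $\gamma$, contrary to minimality.

So suppose that $\omega<\theta:=\cf(\gamma)<\gamma$. We use a rank argument of the kind familiar from partition theorems for trees \cite{RS87}. Let $\langle\gamma_i:i<\theta\rangle$ be cofinal in $\gamma$. By $(\dagger)$ fix $t_0\supseteq s$ in $S$ with $\max t_0\geq\theta$, and put
\[
Y_i:=\{t\in S\cap\gamma_i^{<\omega}:t\supseteq t_0\}.
\]
Remove from $Y_i$ all nodes $t$ with fewer than $\mu(t)$ immediate successors in $Y_i$, and iterate this operation, taking intersections at limits. If some node survived forever, it would be the stem of a member of $\mathcal K$ contained in $\gamma_i^{<\omega}$. So each $t\in Y_i$ is removed at some stage $\rk_i(t)$, and the set
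\[
X_i(t):=\{\nu:t\conc\nu\in Y_i\text{ and }\rk_i(t\conc\nu)\geq\rk_i(t)\}
\]
has size $<\mu(t)$. For $t\notin Y_i$ put $X_i(t):=\emptyset$.

For $t\supseteq t_0$ the cardinal $\mu(t)$ is regular and larger than $\theta$. So there is $\eta\in[S]$ extending $t_0$ such that $\eta(n)\notin\bigcup_{i<\theta}X_i(\eta\res n)$ for all $n\geq|t_0|$. Since $\theta>\omega$, we have $\eta\in\gamma_i^\omega$ for some $i$. Then the ordinals $\rk_i(\eta\res n)$, for $n\geq|t_0|$, are strictly decreasing, a contradiction.
\end{proof}

Now let $\langle\gamma_n:n<\omega\rangle$ be a sequence of infinite cardinals cofinal in $\gamma$. Build branches of $S$ in $\omega$ steps, starting from $s$. At step $n$, first use $(\dagger)$ to extend the current node to a fixed $t$ with $\max t\geq\gamma_n$, and then pass to any one of $2^{\gamma_n}$ immediate successors of $t$. This gives $\prod_n2^{\gamma_n}=2^\gamma$ distinct branches in $\Omega_\gamma$. So $S$ is $\gamma$-rich.
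\end{proof}

We also need the familiar passage from eventually different functions to slaloms.

\begin{fact}\label{slalom}
Let $M$ be an inner model with the same sequences of length $<\kappa$ as the universe, and let $h\in\kappa^\kappa\cap M$ take infinite cardinal values. If there is an eventually different $\kappa$-real over $M$, then there is $\nu\in\kappa^\kappa$ such that, for every $\langle X_\xi:\xi<\kappa\rangle\in M$ with $|X_\xi|\leq h(\xi)$, we have $\nu(\xi)\notin X_\xi$ for all sufficiently large $\xi$.
\end{fact}

\begin{proof}
In $M$ choose pairwise disjoint sets $I_\xi\subseteq\kappa\setminus\xi$ of size $h(\xi)$, and bijections $\pi_\xi:\kappa^{I_\xi}\to\kappa$. Let $e$ be eventually different over $M$, and put $\nu(\xi):=\pi_\xi(e\res I_\xi)$. Given the sets $X_\xi$, there is $f\in\kappa^\kappa\cap M$ which, for every $\xi$, agrees with each member of $\pi_\xi^{-1}[X_\xi]$ at some point of $I_\xi$. If $\nu(\xi)\in X_\xi$, then $e$ and $f$ agree at a point $\geq\xi$. This can happen only for boundedly many $\xi$.
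\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ed}]
(1) We may assume $\alpha_0=0$ and $\alpha_\omega=\lambda$. Take $F\in V$ from the Partition Lemma. We choose $\nu_n\in\kappa^\kappa\cap V[G_{\alpha_{n+1}}]$ by recursion on $n$. The function
\[
h_n(\xi):=\mu_{b(\xi)}(\langle\nu_k(\xi):k<n\rangle)
\]
belongs to $V[G_{\alpha_n}]$, and we let $\nu_n$ be given by Fact \ref{slalom} for $h_n$ and $M=V[G_{\alpha_n}]$. Put
\[
g(\xi):=F(\langle\nu_n(\xi):n<\omega\rangle).
\]
As before, fix names $\dot\nu_n$ and a condition in $G$ forcing these properties. Let $p$ extend this condition, and let $A,f\in V$ be as in the statement. For each $\xi\in A$, apply the Dichotomy Lemma to $p$, $\langle\dot\nu_n(\xi):n<\omega\rangle$ and $\mu_{b(\xi)}$.

Suppose that (b) holds for all $\xi\in A$, with names $\dot X_n^\xi$, and consider a generic extension in which the filter contains $p$. For each $n$ the sequence $\langle X_n^\xi:\xi\in A\rangle$ belongs to $V[G_{\alpha_n}]$, and $|X_n^\xi|<h_n(\xi)$. Since $\cf(\kappa)>\omega$, every sufficiently large $\xi\in A$ satisfies $\nu_n(\xi)\notin X_n^\xi$ for all $n$. This contradicts (b).

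So (a) holds for some $\xi\in A$, with a $\mu_{b(\xi)}$-wide tree $T$. Choose $\eta\in[T]$ with $F(\eta)=f(\xi)$. The corresponding $q\leq p$ forces $\dot g(\xi)=f(\xi)$. By density, $g$ is as required.

(2) Let $u\in V[G_{\alpha_0}]$ be unbounded over $V[G_\beta]$. Let $\langle\gamma_\xi:\xi<\kappa\rangle$ enumerate the club $C:=\{\gamma:u[\gamma]\subseteq\gamma\}$. The intervals $I_\xi:=[\gamma_\xi,\gamma_{\xi+1})$ partition $\kappa$. Apply (1) with $b(\xi):=2^{|I_\xi|}$, identifying $b(\xi)$ with $2^{I_\xi}$ in $V[G_{\alpha_0}]$. We may assume $g(\xi)<b(\xi)$ for all $\xi$. Let $c:=\bigcup_\xi g(\xi)\in2^\kappa$.

Let $D\in V[G_\beta]$ be open dense in $2^{<\kappa}$. In $V[G_\beta]$, choose for each $\gamma<\kappa$ an ordinal $k(\gamma)\in(\gamma,\kappa)$ and a function $w_\gamma:[\gamma,k(\gamma))\to2$ such that $s\cup w_\gamma\in D$ for all $s\in2^\gamma$. This is done by treating the fewer than $\kappa$ sequences $s$ one after another.

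Let $A$ be the set of $\xi$ such that $I_\xi$ includes $[\gamma,k(\gamma))$ for some $\gamma$. Then $A$ is unbounded. Otherwise, for all large $\gamma$ we would have $u(\gamma)<\min(C\setminus(\gamma+1))<k(\gamma)$, contrary to the choice of $u$. In $V[G_{\alpha_0}]$, choose for each $\xi\in A$ some $f(\xi)\in2^{I_\xi}$ extending one of the $w_\gamma$. By (1), $g(\xi)=f(\xi)$ for some $\xi\in A$. Then $w_\gamma\subseteq c$ for some $\gamma$, and so $c\res k(\gamma)\in D$.
\end{proof}

\begin{corollary}\label{cor:ed}
Let $\kappa$ be inaccessible. In an iteration model of length $\lambda$:
\begin{enumerate}
\item if $\non(\M)=\lambda$, then all subsets of $2^\kappa$ of size $<\lambda$ have strong measure zero;
\item if $\non(\M)=\dd=\lambda$, then $\cov(\M)=\lambda$;
\item if $\lambda=\kappa^{++}$, then $\min\{\non(\M),\dd\}\leq\cov(\M)$ and the Borel conjecture fails.
\end{enumerate}
\end{corollary}

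\begin{proof}
If $\non(\M)=\lambda$, then by Fact \ref{invariants} every $\alpha_0<\lambda$ begins a sequence satisfying the hypothesis of Theorem \ref{thm:ed}.

For (1), given $X$ of size $<\lambda$ and $\ell\in\kappa^\kappa$, choose $\alpha_0$ with $X\cup\{\ell\}\subseteq V[G_{\alpha_0}]$. Apply the first part of the theorem with $b(\xi)$ identified with $2^{\ell(\xi)}$. For each $x\in X$ there is $\xi$ with $g(\xi)=x\res\ell(\xi)$, so $g$ gives the required cover.

For (2), given fewer than $\lambda$ meager sets, choose $\beta$ so that they are covered by closed nowhere dense sets coded in $V[G_\beta]$. As $\dd=\lambda$, some $V[G_{\alpha_0}]$ with $\beta<\alpha_0<\lambda$ contains an unbounded $\kappa$-real over $V[G_\beta]$. Now apply the second part of the theorem.

The inequality in (3) follows from (2) and Fact \ref{invariants}. If $\bb>\kappa^+$, then $\non(\M)=\lambda$ and the Borel conjecture fails by (1). If $\bb=\kappa^+$, we adapt Rothberger's classical argument. Let $\langle f_\zeta:\zeta<\kappa^+\rangle$ be increasing modulo bounded sets and unbounded, so that no function dominates more than $\kappa$ of the $f_\zeta$. Let $x_\zeta$ be the characteristic function of the set of closure points of $f_\zeta$. Since $x_\zeta$ determines a bound for $f_\zeta$, the set $X:=\{x_\zeta:\zeta<\kappa^+\}$ has size $\kappa^+$.

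Given $\ell\in\kappa^\kappa$, assign distinct indices $\xi(s)$ to the $s\in2^{<\kappa}$, leaving $\kappa$ indices unused. Let $s_{\xi(s)}$ be the restriction to $\ell(\xi(s))$ of $s$ followed by zeros, and put $h(\gamma):=\sup\{\ell(\xi(s)):s\in2^{\gamma+1}\}$. If $x_\zeta$ lies in no $[s_{\xi(s)}]$, then $f_\zeta$ has a closure point in each interval $(\gamma,h(\gamma))$, and so $f_\zeta<h$. This holds for at most $\kappa$ many $\zeta$, and the unused indices take care of them. Thus $X$ has strong measure zero.
\end{proof}

\section{Random $\kappa$-reals}

Let $\kappa$ be inaccessible. By Corollary \ref{cor:ed}, an iteration model of length $\kappa^{++}$ with $\cov(\M)<\non(\M)$ must satisfy $\dd=\kappa^+$, like the random model. Shelah \cite{Sh17} defined an analogue $\QQ_\kappa$ of random forcing which is $\kappa^+$-c.c.\ and, for weakly compact $\kappa$, adds no unbounded $\kappa$-real; see also \cite{BGS21}.

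\begin{definition}
The forcing $\QQ_\theta$ and the null subsets of $2^\theta$ are defined by recursion on the inaccessible $\theta$. A condition is a tree $p\subseteq2^{<\theta}$ given by:
\begin{itemize}
\item a \emph{stem} $\tau\in2^{<\theta}$;
\item a set $S$ of inaccessibles in the interval $(|\tau|,\theta)$, the \emph{pruning levels}, such that $S\cap\delta$ is nonstationary in $\delta$ for each inaccessible $\delta\leq\theta$;
\item a null set $N_\delta\subseteq2^\delta$ for each $\delta\in S$.
\end{itemize}
Its nodes are the initial segments of $\tau$, and those $t\supseteq\tau$ with $t\res\delta\notin N_\delta$ for all $\delta\in S$ such that $\delta\leq|t|$. The order is inclusion. A set $N\subseteq2^\theta$ is \emph{null} iff there are dense sets $D_i\subseteq\QQ_\theta$, for $i<\theta$, such that $N$ is disjoint from $\bigcap_{i<\theta}\bigcup_{q\in D_i}[q]$.
\end{definition}

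By \cite{Sh17}, $\QQ_\theta$ is $\theta$-strategically closed, and each node of a condition has arbitrarily long extensions in that condition. The following properties are immediate from the definition.
\begin{itemize}
\item If $t\in p$ extends the stem $\tau$, then $t\conc0,t\conc1\in p$ and $p_t$ is a condition with stem $t$. If $\delta\in(|\tau|,\theta)$ is inaccessible, then $p\cap2^{<\delta}\in\QQ_\delta$.
\item Let $\langle p_j:j<i\rangle$ be decreasing, where $i<\theta$, and let $\tau$ be the union of the stems. If $\tau\in\bigcap_jp_j$ and $i\leq\max\{\omega,|\tau|\}$, then $\bigcap_jp_j$ is a condition with stem $\tau$. To see this, take the unions of the pruning levels above $|\tau|$ and of the corresponding null sets.
\end{itemize}
For $i=\omega$ the requirement $\tau\in\bigcap_jp_j$ is automatic, since $\tau$ is either one of the stems or has length of cofinality $\omega$. So $\QQ_\theta$ is closed under intersections of decreasing $\omega$-sequences.

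\begin{theorem}\label{thm:random}
Let $\kappa$ be inaccessible, and let $\langle r_n:n<\omega\rangle$ be the generic $\kappa$-reals added by the full support iteration $\PP_\omega$ of $\QQ_\kappa$. Put $c(\gamma):=1$ if $r_n(\gamma)=1$ for all but finitely many $n$, and $c(\gamma):=0$ otherwise. Then $c$ is Cohen over $V$.
\end{theorem}

If $\kappa$ stays weakly compact at the finite stages, then no $\PP_n$ adds an unbounded $\kappa$-real. In that case the first Cohen $\kappa$-real appears at the limit.

Given a target $z$, we cannot simply make each $r_n$ copy $z$, because the null sets force errors. We will arrange that each coordinate is wrong for only finitely many $n$. For this we keep a record of the errors.

A \emph{record} is a set $m$ of triples $(\gamma,\delta,\xi)$ with $\xi\leq\gamma<\delta<\kappa$ and $\delta$ inaccessible. Informally, such a triple says that an error was allowed at $\gamma$ for the sake of level $\delta$, during a step which began at $\xi$. The record $m$ is \emph{thin} iff for every inaccessible $\delta<\kappa$ and every $\zeta<\delta$ the set
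\[
\{\gamma:(\gamma,\delta',\xi)\in m\text{ for some }\delta'\leq\delta\text{ and }\xi\leq\zeta\}
\]
is bounded in $\delta$. A finite union of thin records is thin. We also use the following gluing property.
\begin{itemize}
\item[$(\ddagger)$] Let $\langle\beta_i:i<\vartheta\rangle$ be increasing and continuous, with $\vartheta$ a limit. For each $i$ let $m_i$ be a thin record whose triples satisfy $\beta_i\leq\xi\leq\gamma<\beta_{i+1}$. Then $\bigcup_im_i$ is thin.
\end{itemize}
Indeed, given $\zeta$, all triples with $\xi\leq\zeta<\gamma$ come from a single $m_i$, the one with $\beta_i\leq\zeta<\beta_{i+1}$.

\begin{lemma}\label{errors}
Let $z\in2^\kappa$ and let $m$ be a thin record. Let $\alpha\leq\beta<\theta\leq\kappa$ with $\theta$ inaccessible, let $p\in\QQ_\theta$, and let $t\in p\cap2^\alpha$ extend the stem of $p$. Then there are $t'\in p\cap2^\beta$ extending $t$ and a thin record $m'$ such that:
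\begin{enumerate}
\item all $(\gamma,\delta,\xi)\in m'$ satisfy $\alpha\leq\xi$ and $\delta\leq\beta$;
\item if $\alpha\leq\gamma<\beta$ and $t'(\gamma)\neq z(\gamma)$, then $\gamma$ is the first entry of a triple in $m'$;
\item if $(\gamma,\delta_0,\xi_0)\in m$ and $(\gamma,\delta_1,\xi_1)\in m'$ with $\delta_0\leq\delta_1$, then $\xi_1<\xi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\beta$, for all $\alpha,\theta,p,t$ at once. The case $\beta=\alpha$ is trivial. At a successor step, append the next value of $z$ and keep the same record.

Let $\beta>\alpha$ be a limit ordinal which is not inaccessible. Either $\cf(\beta)=\omega$ or the inaccessibles are nonstationary in $\beta$. So there is an increasing continuous sequence of ordinals $\beta_i$, cofinal in $\beta$, such that $\beta_0=\alpha$ and $\beta_i$ is not inaccessible for limit $i$. Apply the induction hypothesis successively on the intervals $[\beta_i,\beta_{i+1})$. At limit indices, and at the end, the union of the nodes is in $p$, since its length is not a pruning level. The union of the records is thin by $(\ddagger)$ and satisfies (1)--(3).

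Now let $\beta>\alpha$ be inaccessible. If $\beta$ is a pruning level of $p$, let $\langle D_i:i<\beta\rangle$ witness that $N_\beta$ is null. Otherwise put $D_i:=\QQ_\beta$. We build a decreasing sequence $\langle q_i:i<\beta\rangle$ in $\QQ_\beta$, starting with $q_0:=p_t\cap2^{<\beta}$. Let $t_i$ be the stem of $q_i$, let $\beta_i:=|t_i|$, and let $C_i\subseteq\beta$ be a club disjoint from the pruning levels of $q_i$.

Given $q_i$, use the thinness of $m$ to choose $\beta'\in(\beta_i,\beta)$ above every $\gamma$ such that $(\gamma,\delta,\xi)\in m$ for some $\delta\leq\beta$ and $\xi\leq\beta_i$. The induction hypothesis, applied to $q_i$, $t_i$ and $\beta'$, gives a node $s\in q_i$ of length $\beta'$ and a record $m_i'$. Extend $(q_i)_s$ to a member of $D_i$. Then lengthen its stem to obtain $q_{i+1}$, in such a way that $\beta'<\beta_{i+1}\in\bigcap_{j\leq i}C_j$. Put
\[
m_i:=m_i'\cup\{(\gamma,\beta,\beta_i):\beta'\leq\gamma<\beta_{i+1}\}.
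\]
The added triples form a thin record, since $\beta_{i+1}<\beta$. They satisfy (3) by the choice of $\beta'$.

At a limit $i<\beta$, the union $t_i$ of the earlier stems has length $\beta_i\in\bigcap_{j<i}C_j$. So $t_i\in q_j$ for all $j<i$. As $i\leq\beta_i$, the tree $q_i:=\bigcap_{j<i}q_j$ is a condition with stem $t_i$.

Finally, $t':=\bigcup_{i<\beta}t_i$ is a branch of $q_0$ and of a member of each $D_i$. Hence $t'\in p$. The record $m':=\bigcup_{i<\beta}m_i$ is thin by $(\ddagger)$ and satisfies (1)--(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $p\in\PP_\omega$ and let $D\subseteq2^{<\kappa}$ be open dense. We first make the stems decided and of equal length. Put $p_0:=p$. Given $p_k$, extend it so as to decide the stems of all the $p_k(n)$, for $n<\omega$. Choose $\delta_k<\kappa$ above their lengths and above the earlier $\delta_j$. Then extend each coordinate so that its stem is forced to have length at least $\delta_k$, and call the result $p_{k+1}$.

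Let $p'$ be the coordinatewise intersection of the $p_k$, and $\alpha:=\sup_k\delta_k$. There are $t_n\in2^\alpha$ such that $p'\res n$ forces that $p'(n)$ has stem $t_n$. So $p'$ decides $\dot c\res\alpha$, say as $s$. Choose $z\in2^\kappa$ and $\beta\in[\alpha,\kappa)$ with $s\subseteq z\res\beta\in D$.

We construct a decreasing sequence of conditions $q_n\in\PP_n$ with $q_n\leq p'\res n$, together with nodes $t'_n\in2^\beta$ and thin records $m_n$. Let $q_0$ be trivial. Given $q_n$, apply Lemma \ref{errors} in the $\PP_n$-extension to $z$, $\bigcup_{k<n}m_k$, $p'(n)$, $t_n$ and $\beta$. The resulting node and record have size $<\kappa$, so they are in $V$, and thinness is absolute. Let $\bar q_n\leq q_n$ in $\PP_n$ decide them as $t_n'$ and $m_n$, and put
\[
q_{n+1}:=\bar q_n\conc\langle p'(n)_{t_n'}\rangle.
\]
The coordinatewise intersection $q$ of the $q_n$ extends $p'$ and forces $t_n'\subseteq\dot r_n$ for all $n$.

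Let $\gamma\in[\alpha,\beta)$, and suppose that $t_n'(\gamma)\neq z(\gamma)$ for infinitely many $n$. For these $n$ pick $(\gamma,\varepsilon_n,\xi_n)\in m_n$, by (2). Along some infinite subsequence the $\varepsilon_n$ are nondecreasing. By (3) the $\xi_n$ strictly decrease along it, which is impossible. So $t'_n(\gamma)=z(\gamma)$ for all but finitely many $n$. Hence $q\force\dot c\res\beta=z\res\beta\in D$.
\end{proof}

\begin{corollary}\label{cor:random}
An iteration model of length $\lambda$ in which every iterand is $\QQ_\kappa$ satisfies $\cov(\M)=\dd=\lambda$.
\end{corollary}

\begin{proof}
For each $\alpha<\lambda$, Theorem \ref{thm:random} gives a Cohen $\kappa$-real over $V[G_\alpha]$ in $V[G_{\alpha+\omega}]$, and hence also an unbounded one.
\end{proof}

\section{Concluding remarks}

The table lists statements which in the standard case are forced by countable support iterations of length $\omega_2$. It records what we have shown about their analogues in iteration models of length $\kappa^{++}$.

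\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textsc{Statement} & \textsc{Cardinal} & \textsc{In iteration models}\\
\hline
$\cov(\M)<\bb$ & any $\kappa=\kappa^{<\kappa}>\omega$ & never (Cor.\ \ref{cor:dom})\\
\hline
$\cov(\M)<\min\{\non(\M),\dd\}$ & inaccessible & never (Cor.\ \ref{cor:ed})\\
\hline
Borel conjecture & inaccessible & never (Cor.\ \ref{cor:ed})\\
\hline
$\dd<\non(\M)$ & inaccessible & not with $\QQ_\kappa$ (Cor.\ \ref{cor:random})\\
\hline
\end{tabular}
\end{center}

For successor $\kappa=\kappa^{<\kappa}$ the Borel conjecture is refutable in ZFC by \cite{HS01}. Our results are of a different nature: they limit a method, and they do not prove the inequalities outright. Shelah's model of $\cov(\M)<\dd$ \cite{Sh20} is obtained by a short iteration over a model in which $2^\kappa$ is already large, and so is his model of $\cov(\M)<\bb$ reported in \cite{KKLW23}. These are not iteration models in our sense. Also, Theorem \ref{thm:dom} uses infinitely many steps, and says nothing about the question in \cite{KKLW23} concerning a single dominating $\kappa$-real.

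We close with two questions. The first asks whether the unbounded $\kappa$-real in Theorem \ref{thm:ed} is really needed.

\begin{question}
Is it consistent, for $\kappa$ inaccessible, that a closed iteration of length $\omega$ adds an eventually different $\kappa$-real at every step and adds no unbounded $\kappa$-real?
\end{question}

Strategic closure enters the Dichotomy Lemma only to provide lower bounds along the branches of the tree. This suggests the second question.

\begin{question}
Does Theorem \ref{thm:dom} hold for all full support iterations of length $\omega$ whose limit is merely $<\kappa$-distributive?
\end{question}

\begin{thebibliography}{KKLW23}

\bibitem[Ba83]{Ba83} J.~E. Baumgartner, \emph{Iterated forcing}, in: Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, Cambridge University Press (1983).

\bibitem[BBFM18]{BBFM18} J. Brendle, A. Brooke-Taylor, S.-D. Friedman, D.~C. Montoya, \emph{Cicho\'n's diagram for uncountable cardinals}, Israel J. Math. 225 (2018). arXiv:1611.08140.

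\bibitem[BGS21]{BGS21} T. Baumhauer, M. Goldstern, S. Shelah, \emph{The higher Cicho\'n diagram}, Fund. Math. 252 (2021). arXiv:1806.08583.

\bibitem[BJ95]{BJ95} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters (1995).

\bibitem[GRSS95]{GRSS95} M. Goldstern, M. Repick\'y, S. Shelah, O. Spinas, \emph{On tree ideals}, Proc. Amer. Math. Soc. 123 (1995).

\bibitem[HS01]{HS01} A. Halko, S. Shelah, \emph{On strong measure zero subsets of ${}^\kappa2$}, Fund. Math. 170 (2001).

\bibitem[KKLW23]{KKLW23} Y. Khomskii, M. Koelbing, G. Laguzzi, W. Wohofsky, \emph{Laver trees in the generalized Baire space}, Israel J. Math. 255 (2023). arXiv:2009.01886.

\bibitem[KLLS16]{KLLS16} Y. Khomskii, G. Laguzzi, B. L\"owe, I. Sharankou, \emph{Questions on generalised Baire spaces}, Math. Log. Q. 62 (2016).

\bibitem[La76]{La76} R. Laver, \emph{On the consistency of Borel's conjecture}, Acta Math. 137 (1976).

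\bibitem[Lag19]{Lag19} G. Laguzzi, \emph{Uncountable trees and Cohen $\kappa$-reals}, J. Symb. Log. 84 (2019). arXiv:2008.04994.

\bibitem[MS21]{MS21} H. Mildenberger, S. Shelah, \emph{Higher Miller forcing may collapse cardinals}, J. Symb. Log. 86 (2021).

\bibitem[MS25]{MS25} H. Mildenberger, S. Shelah, \emph{Forcing diamond and applications to iterability}, arXiv:2504.08390.

\bibitem[RS87]{RS87} M. Rubin, S. Shelah, \emph{Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees}, Ann. Pure Appl. Logic 33 (1987).

\bibitem[Sh17]{Sh17} S. Shelah, \emph{A parallel to the null ideal for inaccessible $\lambda$: Part I}, Arch. Math. Logic 56 (2017).

\bibitem[Sh20]{Sh20} S. Shelah, \emph{On $\mathrm{CON}(\mathfrak d_\lambda>\mathrm{cov}_\lambda(\mathrm{meagre}))$}, Trans. Amer. Math. Soc. 373 (2020). arXiv:0904.0817.

\bibitem[vdV25]{vdV25} T. van der Vlugt, \emph{The horizontal direction}, arXiv:2503.04471.

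\end{thebibliography}

\end{document}
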